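\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wx}{\widehat{x}}
\newcommand{\wnu}{\widehat{\nu}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}

\title{\bf Saddle measures by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Th\'elin's theorem on weak saddle measures for
holomorphic endomorphisms of $\Pp^2(\mathbb{C})$. It also covers measures that
charge algebraic curves.
\end{abstract}

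\noindent Keywords: holomorphic dynamics, Green current, Lyapunov exponents.\\
Classification: 32H50, 32U40, 37F80.

\section*{Introduction}

Let $f$ be a holomorphic endomorphism of $\Pp^2=\Pp^2(\mathbb{C})$ of degree
$d\geq2$. Its Green current $T$ has continuous potentials and satisfies
$f^*T=dT$. The equilibrium measure $\mu=T\wedge T$ has a totally invariant
support, and its Lyapunov exponents are at least $\frac12\log d$ (see \cite{DS}
and \cite{BD}).

Away from $\supp\mu$ one expects saddle behaviour. Take a line $L$ and a cluster
value $S$ of the sequence $\frac1m\sum_{i<m}d^{-i}f^i_*[L]$. Then $f_*S=dS$, so
the measure $T\wedge S$ is invariant. J.E.~Forn{\ae}ss and N.~Sibony \cite{FS}
studied these measures for hyperbolic maps, and H.~de Th\'elin \cite{DT} for
arbitrary maps. Later work of T.-C.~Dinh \cite{Di} and S.~Daurat \cite{Da} gives
finer information on certain attracting sets.

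We reprove the three theorems of \cite{DT} in the following larger setting.
\emph{Throughout, $S$ is any positive closed $(1,1)$-current of mass $1$ such that
$\nu=T\wedge S$ is $f$-invariant.} We write
$-\infty\leq\chi_1(x)\leq\chi_2(x)$ for the Lyapunov exponents, that is, the
exponential growth rates of the singular values of $D_xf^n$. They exist
$\nu$-almost everywhere and are invariant. Ergodicity is not assumed.

\begin{theorem}\label{th1}
We have $h_\nu(f)\geq\log d$.
\end{theorem}

\begin{theorem}\label{th2}
We have $\chi_2\geq\frac12\log d$ at $\nu$-almost every point.
\end{theorem}

The main result, which occupies most of \cite{DT}, concerns the other exponent.

\begin{theorem}\label{th3}
We have $\chi_1\leq0$ at $\nu$-almost every point of $\Pp^2\setminus\supp\mu$.
\end{theorem}

In \cite{DT} this is proved when $\nu$ gives no mass to algebraic curves, which
is automatic if $f$ has no periodic curve. No such hypothesis is needed here.

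\begin{corollary*}
For every $f$ and every line $L$, the measures constructed from $L$ satisfy
$\chi_1\leq0<\frac12\log d\leq\chi_2$ almost everywhere outside $\supp\mu$.
\end{corollary*}

The original proof of Theorem \ref{th3}, the only one we know of for arbitrary
$f$, compares the number of inverse branches of $f^n$ that avoid $\supp\mu$ with
the mass carried by each of them. We keep this comparison and the recurrence
argument that goes with it. To estimate the masses, de Th\'elin decomposes $S$
into holomorphic discs and follows them in Pesin charts. He uses a linearization
theorem when $\chi_1=\chi_2$ and graph transforms when $\chi_1<\chi_2$.

We replace all of this by a study of a local potential $u\leq-1$ of $S$. The mass
of a branch is at most $Cd^{-n}$ times an oscillation of $u$ on it. The number of
branches is $O(d^n)$, \emph{even when they are counted with the weight $|u|$}.
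Finally, this weight grows at most linearly along an orbit, so that most of the
time the oscillation is negligible compared with the weight. Only classical facts
about plurisubharmonic (psh) functions and the usual ergodic theorems are used.

Several ingredients come from elsewhere. The construction of inverse branches is
that of J.-Y.~Briend and J.~Duval \cite{BD}. Estimates for masses such as
$T\wedge f^{n*}\omega$ outside $\supp\mu$ appear in \cite{DT2}, \cite{Di} and
\cite{Du}. Our weighted version adapts the usual proof of the
Chern--Levine--Nirenberg inequalities \cite{De}. The cutoff argument for Theorem
\ref{th2} is of the kind used to relate the regularity of the Green function to
dimensions (see for instance \cite[\S2]{DV}). For Theorem \ref{th1} we rely on
Yomdin's theorem, as do \cite{BS} and \cite{DT}. The original proof of that
statement is already short, and what we gain there is only generality.

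The text is arranged as follows. Section 1 deals with entropy, Section 2
constructs inverse branches, and Sections 3 and 4 treat the largest and the
smallest exponent. Section 5 contains an example. The proof of Theorem \ref{th3}
consists of Sections 2 and 4, and does not use Theorems \ref{th1} and \ref{th2}.

\medskip
\noindent{\bf Notation.} Let $\omega$ be the Fubini--Study form of mass $1$. Norms,
distances and the balls $B(x,r)$ refer to the associated metric. Write
$T=\omega+dd^c\gamma$, with $\gamma$ continuous and $-M\leq\gamma\leq0$. Pulling
back by $f^n$ gives
\begin{equation}\label{green}
d^nT=f^{n*}\omega+dd^c(\gamma\circ f^n).
\end{equation}
Hence, for every smooth function $\theta$,
\begin{equation}\label{parts}
\int\theta\,d\nu=d^{-n}\int\bigl(\theta\,f^{n*}\omega
+(\gamma\circ f^n)\,dd^c\theta\bigr)\wedge S.
\end{equation}
Constants denoted by $C$ never depend on $n$. Replacing $f$ by an iterate changes
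none of $T$, $\mu$, $\nu$, and multiplies $\log d$ and the exponents by the same
factor. We may therefore do so when proving Theorems \ref{th2} and \ref{th3}.

\section{Metric entropy of $\nu$}

We prove Theorem \ref{th1} by bounding the measure of the dynamical balls
\[
B_n(x,\eps)=\{y:\ \dist(f^jx,f^jy)<\eps\ \text{ for }0\leq j\leq n\},
\qquad n\geq1.
\]

\subsection{Reminder on Yomdin's theorem}

The following holds for every $C^\infty$ self-map of a compact Riemannian
manifold of real dimension $4$.

\begin{theorem*}[see \cite{Y}, \cite{Gr}, \cite{Bu}]
For every $\delta>0$ there are $\eps>0$ and $C$ such that each $B_n(x,\eps)$ is
covered by the images of at most $Ce^{\delta n}$ maps $\varphi$ of class $C^1$,
defined on $[0,1]^4$, with $\|D(f^j\circ\varphi)\|\leq1$ for $0\leq j\leq n$.
\end{theorem*}

Fix $\delta$ and a small such $\eps$, and put
$\alpha=\sum_{j=0}^nf^{j*}\omega$. The area formula gives
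\begin{equation}\label{yomdin}
\int_{B_n(x,\eps)}\alpha^2\leq Cn^2e^{\delta n}.
\end{equation}

\subsection{Lower bound for the entropy}

Given $0<s<t\leq\eps$, choose cutoffs $\theta_j$ with values in $[0,1]$, equal to
$1$ on $B(f^jx,s)$, supported in $B(f^jx,t)$, and with $C^2$ norms bounded in
terms of $s$ and $t$. The product $\theta=\prod_{j=0}^n\theta_j\circ f^j$ equals
$1$ on $B_n(x,s)$ and is supported in $B_n(x,t)$. The Leibniz rule, with the
Cauchy--Schwarz inequality for the cross terms, gives
$\pm dd^c\theta\leq Cn\alpha$.

Write $S=\omega+dd^cw$. We use one such cutoff in \eqref{parts}, and a second one
in the identity
$\int\theta\,\alpha\wedge S=\int(\theta\omega+w\,dd^c\theta)\wedge\alpha$. This
yields
\[
\nu(B_n(x,\eps/3))\leq Cn\,d^{-n}\int_{B_n(x,2\eps/3)}\alpha\wedge S
\leq Cn^2d^{-n}\int_{B_n(x,\eps)}(1+|w|)\,\alpha^2 .
\]
There is a constant $A$ with $\alpha^2\leq A^n\omega^2$, and the quasi-psh function
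$w$ lies in $L^p(\omega^2)$ for all finite $p$. By H\"older's inequality and
\eqref{yomdin}, the last integral is at most $C_pA^{n/p}n^2e^{\delta n}$. Taking
$p$ large, we obtain
\[
\nu(B_n(x,\eps/3))\leq Cd^{-n}e^{3\delta n}\quad\text{for all }x\text{ and }n.
\]
If $\xi$ is a finite partition into sets of diameter less than $\eps/3$, each atom
of $\bigvee_{j=0}^nf^{-j}\xi$ lies in such a ball. Thus
$h_\nu(f)\geq\log d-3\delta$, and $\delta$ is arbitrary. \qed

\section{Inverse branches}

The natural extension of $f$ is the space of full orbits
$\wx=(x_n)_{n\in\mathbb{Z}}$, where $f(x_n)=x_{n+1}$. It carries the shift
$\sigma$ and a $\sigma$-invariant probability measure $\wnu$ under which $x_0$ has
law $\nu$.

Once affine coordinates $z$ are chosen, we write $\Bb(x,t)$ for the Euclidean
balls and $\Bb_t=\Bb(0,t)$. For $n\geq1$ we set
\[
\Gcal_n=\{g:\Bb_6\to\Bb_2\text{ holomorphic}\ :\ f^n\circ g=\mathrm{id}\}.
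\]
Each $g\in\Gcal_n$ is a biholomorphism onto an open set. \emph{Distinct elements
of $\Gcal_n$ have disjoint images.} Indeed, if $g(y)=g'(y')$, then $y=y'$. Since
$f^n$ is injective near $g(y)$, the two maps agree near $y$, hence everywhere.

\begin{proposition}\label{branches}
Suppose that $X=\{x\notin\supp\mu:\chi_1(x)>0\}$ has positive $\nu$-measure.
After replacing $f$ by an iterate, there are affine coordinates with
$\overline{\Bb}_6\cap\supp\mu=\emptyset$, and a Borel set $Z$ with $\wnu(Z)>0$,
such that every $\wx\in Z$ has the following properties:
\begin{enumerate}
\item[1)] $x_0\in\Bb_1$;
\item[2)] if $n\geq1$ and $x_{-n}\in\Bb_1$, then $g(x_0)=x_{-n}$ for some
$g\in\Gcal_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $X$ is invariant up to a null set. Put
$\lambda(y)=\|(D_yf)^{-1}\|=\|D_yf\|/|\Jac f(y)|$, with $\lambda=\infty$ at
critical points. The function $\log|\Jac f|$ is bounded above, and on $X$ its
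Birkhoff averages tend to $\chi_1+\chi_2>0$. So it is integrable on $X$, and so is
$\log\lambda$. By Kingman's theorem,
\[
\frac1q\int_X\log\|(Df^q)^{-1}\|\,d\nu\longrightarrow-\int_X\chi_1\,d\nu<0.
\]
Passing to an iterate, we may assume that $\int_X\log\lambda\,d\nu<0$.

By Birkhoff's theorem for $\sigma^{-1}$, the averages
$\frac1n\sum_{j=1}^n\log\lambda(x_{-j})$ converge for almost every $\wx$ with
$x_0\in X$, and the limit is negative on a set of positive measure. Convergence
also forces $\log\lambda(x_{-n})=o(n)$. Hence there are $\delta>0$, $K\geq1$ and a
Borel set $Z_0$ of positive measure on which $x_0\notin\supp\mu$ and
\[
\lambda(x_{-1})\cdots\lambda(x_{-n})\leq Ke^{-4\delta n},\qquad
\lambda(x_{-n})\leq Ke^{\delta n}\qquad(n\geq1).
\]

The smallest singular value $1/\lambda$ of $Df$ is a Lipschitz function. So if
$\lambda(y)<\infty$, then $\lambda\leq e^\delta\lambda(y)$ on
$B(y,c'/\lambda(y))$, with $c'>0$ independent of $y$. Lifting the geodesics issued
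from $f(y)$, we get an inverse branch of $f$ on $B(f(y),c\lambda(y)^{-2})$, with
$c>0$ independent of $y$. It sends $f(y)$ to $y$ and multiplies distances to
$f(y)$ by at most $e^\delta\lambda(y)$.

Take $r=cK^{-3}e^{-2\delta}$. For $\wx\in Z_0$ and $n\geq0$ we have
\[
r_n:=re^{\delta n}\lambda(x_{-1})\cdots\lambda(x_{-n})
\leq rKe^{-3\delta n}\leq c\lambda(x_{-n-1})^{-2}.
\]
The local branches can therefore be composed. They give an inverse branch of $f^n$
from $B(x_0,r)$ into $B(x_{-n},r_n)$ which sends $x_0$ to $x_{-n}$.

Choose a point outside $\supp\mu$ in the support of the image of $\wnu|_{Z_0}$ by
$\wx\mapsto x_0$. Centre the coordinates there, and scale them so that
$\overline{\Bb}_6$ misses $\supp\mu$ and has diameter less than $r$. Let
$Z=Z_0\cap\{x_0\in\Bb_1\}$. Property 2) holds for all $n\geq q$, as soon as
$rKe^{-3\delta q}<\dist(\Bb_1,\Pp^2\setminus\Bb_2)$. It remains to replace $f$ by
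$f^q$ and $(x_n)$ by $(x_{qn})$.
\end{proof}

\section{Lower bound for the largest exponent of $\nu$}

We prove Theorem \ref{th2} by applying \eqref{parts} to a cutoff around the points
where the derivative grows slowly.

Suppose that the invariant set $Y=\{\chi_2<\kappa\}$ has positive measure for some
$0<\kappa<\frac12\log d$. The functions $\frac1q\log^+\|Df^q\|$ are uniformly
bounded and tend to $\max(\chi_2,0)$ almost everywhere. Passing to an iterate, and
rescaling $\kappa$ accordingly, we may assume that
$\int_Y\log^+\|Df\|\,d\nu<\kappa\nu(Y)$. For small $\eps>0$, the function
\[
\ell(x)=\max\Bigl(1,\sup_{B(x,\eps)}\|Df\|\Bigr)
\]
still satisfies $\int_Y\log\ell\,d\nu<\kappa\nu(Y)$. Birkhoff's theorem then gives
a set $E$ of positive measure and an integer $n_0$ such that
\[
\ell(x)\,\ell(fx)\cdots\ell(f^{n-1}x)\leq e^{\kappa n}
\qquad(x\in E,\ n\geq n_0).
\]

Fix $n\geq n_0$ and put $r=\eps e^{-\kappa n}$. For $x\in E$, induction on
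$j\leq n$ shows that $\|Df^j\|\leq\ell(x)\cdots\ell(f^{j-1}x)\leq e^{\kappa n}$ on
$B(x,r)$, and that $f^j(B(x,r))\subset B(f^jx,\eps)$. Thus
$f^{n*}\omega\leq e^{2\kappa n}\omega$ on the $r$-neighbourhood of $E$. Take a
smooth function $0\leq\theta\leq1$, supported in this neighbourhood and equal to
$1$ on $E$, with $\pm dd^c\theta\leq Cr^{-2}\omega$. Formula \eqref{parts} gives
\[
\nu(E)\leq d^{-n}\bigl(e^{2\kappa n}+CM\eps^{-2}e^{2\kappa n}\bigr).
\]
The right-hand side tends to $0$, a contradiction. \qed

\section{Upper bound for the smallest exponent of $\nu$}

We now prove Theorem \ref{th3}. Assume that it fails, and let the coordinates and
the set $Z$ be given by Proposition \ref{branches}. We first estimate the mass of
one branch, then count the branches with weights, and finally show that these
estimates force $\wnu(Z)=0$.

Near $\overline{\Bb}_6$, write $T=dd^cG$ and $S=dd^cu$, where $G$ and $u$ are psh,
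$G$ is continuous and $u\leq-1$. For $g\in\Gcal_n$, set
\[
a(g)=-\sup_{g(\Bb_6)}u,\qquad b(g)=-\sup_{g(\Bb_2)}u,
\]
so that $1\leq a(g)\leq b(g)<\infty$. Since $f^{n*}T=d^nT$, we have
$g^*T=d^{-n}T$.

We shall use the Chern--Levine--Nirenberg inequalities \cite[Ch.~III, \S3]{De} in
the following form. As $G$ is bounded, for $s<t\leq6$ and $v$ psh on $\Bb_t$,
\begin{equation}\label{cln}
\int_{\Bb_s}T\wedge dd^cv+\int_{\Bb_s}|v|\,T\wedge\omega
\leq C_{s,t}\|v\|_{L^1(\Bb_t)}.
\end{equation}

\subsection{Estimates for one branch}

\begin{lemma}\label{one}
There is a constant $C$ such that, for all $n\geq1$ and $g\in\Gcal_n$,
\[
\nu(g(\Bb_1))\leq Cd^{-n}\bigl(b(g)-a(g)\bigr)
\qquad\text{and}\qquad b(g)\leq Cn.
\]
\end{lemma}

\begin{proof}
The function $v=u\circ g+a(g)$ is psh and non-positive on $\Bb_6$. For $z\in\Bb_2$
we have $\Bb_2\subset\Bb(z,4)\subset\Bb_6$, so the submean inequality gives
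$\|v\|_{L^1(\Bb_2)}\leq\mathrm{vol}(\Bb_4)|v(z)|$. The infimum of $|v|$ on $\Bb_2$
is $b(g)-a(g)$. Changing variables and using \eqref{cln}, we get
\[
\nu(g(\Bb_1))=d^{-n}\int_{\Bb_1}T\wedge dd^cv\leq Cd^{-n}\bigl(b(g)-a(g)\bigr).
\]

For the second bound, let $x=g(0)\in\Bb_2$ and let $\Lambda>1$ be a Lipschitz
constant of $f$. There is $c\in(0,1)$, independent of $n$ and $g$, such that $f^n$
maps $\Bb(x,c\Lambda^{-n})$ into $\Bb_2$. The map $g\circ f^n$ is the identity near
$x$, hence on this whole ball. Therefore $\Bb(x,c\Lambda^{-n})\subset g(\Bb_2)$.

Now $m(t)=\sup_{\Bb(x,t)}u$ is a convex function of $\log t$, with $m(4)\leq0$ and
$m(3)\geq\sup_{\Bb_1}u$. Hence $m(t)\geq-C\log(4/t)$ for $t\leq3$, and
$b(g)\leq-m(c\Lambda^{-n})\leq Cn$.
\end{proof}

\subsection{Weighted count of the branches}

This is the only step which uses the fact that $T\wedge T=0$ on $\Bb_6$.

\begin{lemma}\label{count}
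There is a constant $C$ such that $\sum_{g\in\Gcal_n}b(g)\leq Cd^n$ for all
$n\geq1$.
\end{lemma}

\begin{proof}
The sets $g(\Bb_2)$ are disjoint and lie in $\Bb_2$, and $|u|\geq b(g)$ on
$g(\Bb_2)$. Moreover $g^*(T\wedge f^{n*}\omega)=d^{-n}\,T\wedge\omega$. Thus
\[
\int_{\Bb_2}|u|\,T\wedge f^{n*}\omega\ \geq\
d^{-n}\Bigl(\int_{\Bb_2}T\wedge\omega\Bigr)\sum_{g\in\Gcal_n}b(g).
\]
The integral in parentheses is positive, because $\nu(\Bb_1)\geq\wnu(Z)>0$. So it
suffices to bound the left-hand side independently of $n$.

On $\Bb_6$, put $\rho=M(|z|^2-9)$ and
\[
h=\max(-\gamma\circ f^n-\rho,\,0),\qquad
\psi=d^nG+\rho+h=\max(d^nG-\gamma\circ f^n,\ d^nG+\rho).
\]
The function $h$ is continuous and non-negative, and vanishes for $|z|\geq4$. By
\eqref{green}, $d^nG-\gamma\circ f^n$ is a potential of $f^{n*}\omega$. Hence
$\psi$ is psh, and $dd^c\psi=f^{n*}\omega$ on $\Bb_3$, where $\rho\leq0$. Since
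$T\wedge dd^cG=0$ on $\Bb_6$,
\[
T\wedge dd^c\psi=T\wedge dd^c\rho+dd^c(hT).
\]
Let $u_j\leq-1$ be smooth psh functions decreasing to $u$ on $\Bb_5$. Integrating
by parts against the compactly supported current $hT$, we find
\begin{align*}
\int_{\Bb_2}|u_j|\,T\wedge f^{n*}\omega
&\leq\int_{\Bb_5}(-u_j)\,T\wedge dd^c\psi\\
&=\int_{\Bb_5}|u_j|\,T\wedge dd^c\rho-\int_{\Bb_5}h\,T\wedge dd^cu_j
\ \leq\ \int_{\Bb_5}|u|\,T\wedge dd^c\rho .
\end{align*}
The last integral does not depend on $n$ or $j$, and is finite by \eqref{cln}. We
conclude by monotone convergence.
\end{proof}

\subsection{Proof of the theorem}

Fix $0<\eps<1$. Call a branch $g$ \emph{flat} if $b(g)-a(g)\leq\eps\,b(g)$. Let
$U_n$ be the union of the sets $g(\Bb_1)$ over the flat $g\in\Gcal_n$. Lemmas
\ref{one} and \ref{count} give
\begin{equation}\label{flat}
\nu(U_n)\leq C\eps\,d^{-n}\sum_{g\in\Gcal_n}b(g)\leq C'\eps,
\end{equation}
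with $C'$ independent of $n$ and $\eps$.

We next show that almost all the branches met along an orbit are flat. Let
$\wx\in Z$, and call $n\geq1$ a \emph{return time} if $\sigma^n\wx\in Z$. For such
an $n$, Proposition \ref{branches} applied to $\sigma^n\wx$ gives a branch
$g_n\in\Gcal_n$ with $g_n(x_n)=x_0$. It is unique, and $x_0\in g_n(\Bb_1)$.

If $m>n$ is another return time, the same proposition applied to $\sigma^m\wx$
gives $k\in\Gcal_{m-n}$ with $k(x_m)=x_n$. By uniqueness, $g_m=g_n\circ k$. Hence
$g_m(\Bb_6)\subset g_n(\Bb_2)$, and so $b(g_n)\leq a(g_m)$. If $n_1<\dots<n_s$ are
the return times up to $N$, we therefore have
\[
1\leq a(g_{n_1})\leq b(g_{n_1})\leq a(g_{n_2})\leq b(g_{n_2})\leq\dots
\leq b(g_{n_s})\leq CN,
\]
the last inequality coming from Lemma \ref{one}. A branch which is not flat has
$b(g)>e^{\eps}a(g)$. So at most $\eps^{-1}\log(CN)$ of these branches are not flat.
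At each of the other return times $n$ we have $x_0\in U_n$.

Integrating this count over $Z$ and using \eqref{flat}, we obtain
\[
\frac1N\sum_{n=1}^N\wnu(Z\cap\sigma^{-n}Z)\leq C'\eps+\frac{\log(CN)}{\eps N}.
\]
Let $P$ be the orthogonal projection of $L^2(\wnu)$ onto the invariant functions.
By von Neumann's ergodic theorem, the left-hand side tends to
$\|P\mathbf{1}_Z\|_2^2\geq\wnu(Z)^2$. Thus $\wnu(Z)^2\leq C'\eps$ for every $\eps$.
This contradicts $\wnu(Z)>0$ and proves Theorem \ref{th3}. \qed

\section{An example}

Here is a variant of the example in \cite{DT}, in which $\nu$ is carried by a
curve. Let $Q(z)=\beta z+z^2$, let $f$ be the extension to $\Pp^2$ of
$(z,w)\mapsto(Q(z),w^2)$, and let $S$ be the current of integration on the line
$\{z=0\}$. Then $\nu$ is the Haar measure on $\{0\}\times\{|w|=1\}$, with exponents
$\log|\beta|$ and $\log2$. The support of $\mu$ is the product of the Julia set of
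$Q$ with the unit circle.

If $|\beta|>1$, both exponents are positive and $\nu$ is carried by $\supp\mu$. If
$0$ is the centre of a Siegel disc of $Q$, then $\nu$ lives outside $\supp\mu$ and
$\chi_1=0$. So in Theorem \ref{th3} the set $\supp\mu$ must be excluded, and the
inequality cannot be made strict.

\begin{thebibliography}{DT2}

\bibitem[BS]{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of
$\mathbb{C}^2$, III}, Math. Ann. 294 (1992), 395--420.

\bibitem[BD]{BD} J.-Y. Briend and J. Duval, \emph{Exposants de Liapounoff et
distribution des points p\'eriodiques d'un endomorphisme de $\mathbb{CP}^k$},
Acta Math. 182 (1999), 143--157.

\bibitem[Bu]{Bu} J. Buzzi, \emph{Intrinsic ergodicity of smooth interval maps},
Israel J. Math. 100 (1997), 125--161.

\bibitem[Da]{Da} S. Daurat, \emph{Hyperbolic saddle measures and laminarity for
holomorphic endomorphisms of $\Pp^2\mathbb{C}$}, arXiv:1603.08036.

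\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential
geometry}, online book.

\bibitem[DT]{DT} H. de Th\'elin, \emph{Sur la construction de mesures selles},
Ann. Inst. Fourier 56 (2006), 337--372; arXiv:math/0502369.

\bibitem[DT2]{DT2} H. de Th\'elin, \emph{Un ph\'enom\`ene de concentration de
genre}, Math. Ann. 332 (2005), 483--498.

\bibitem[DV]{DV} H. de Th\'elin and G. Vigny, \emph{On the measures of large
entropy on a positive closed current}, arXiv:1402.3396.

\bibitem[Di]{Di} T.-C. Dinh, \emph{Attracting current and equilibrium measure for
attractors on $\Pp^k$}, J. Geom. Anal. 17 (2007), 227--244.

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, \emph{Dynamics in several complex
variables: endomorphisms of projective spaces and polynomial-like mappings}, in
Holomorphic dynamical systems, Lecture Notes in Math. 1998, Springer, 2010.

\bibitem[Du]{Du} R. Dujardin, \emph{Fatou directions along the Julia set for
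endomorphisms of $\mathbb{CP}^k$}, J. Math. Pures Appl. 98 (2012), 591--615.

\bibitem[FS]{FS} J.E. Forn{\ae}ss and N. Sibony, \emph{Hyperbolic maps on
$\Pp^2$}, Math. Ann. 311 (1998), 305--333.

\bibitem[Gr]{Gr} M. Gromov, \emph{Entropy, homology and semialgebraic geometry},
S\'eminaire Bourbaki 663, Ast\'erisque 145--146 (1987), 225--240.

\bibitem[Y]{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57
(1987), 285--300.

\end{thebibliography}

\end{document}
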